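\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}

\begin{document}

\title{The A$_2$ Joyce function as a sum over roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bridgeland's description of the Joyce structure of the A$_2$ quiver: the rational formula for the Joyce function, its regularity along the zero-section, and the compatibility with the A$_2$ Frobenius structure. The proof rests on writing the Joyce function as a sum of three simple terms, one for each root of a cubic.
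\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the result with which Bridgeland's paper \cite{B} culminates. That paper introduces Joyce structures and computes them in three classes of examples. The only coupled example comes from the A$_2$ quiver. Its Joyce function is given in \cite[Theorem 10.2]{B}, and its compatibility with the A$_2$ Frobenius structure is \cite[Theorem 10.3]{B}. No result of \cite{B} is labelled as the main theorem. We take it to be this pair of statements, and prove both in full, assuming only textbook facts about the Weierstrass functions. The solutions of Riemann-Hilbert problems in \cite[Theorems 9.4 and 10.1]{B} are separate results, which we neither use nor reprove.

\subsection{The isomonodromy flows}

Put $Q_0(x)=x^3+ax+b$ and $\Delta=4a^3+27b^2$, and let $M\subset\bC^2$ be the set of pairs $(a,b)$ with $\Delta\neq0$. Let $\Sigma$ be the elliptic curve $y^2=Q_0(x)$. Locally on $M$, choose a basis $(\gamma_1,\gamma_2)$ of $H_1(\Sigma,\bZ)$ with intersection number $1$. The periods $z_i=\int_{\gamma_i}y\,dx$ are then co-ordinates on $M$. Writing tangent vectors as $\sum_i\theta_i\,\partial/\partial z_i$ gives co-ordinates $(z_i,\theta_j)$ on the tangent bundle $\cT_M$. Let $\bT$ be the quotient of $\cT_M$ by the translations $\theta_j\mapsto\theta_j+2\pi i$. Its points are the characters $\xi\colon H_1(\Sigma,\bZ)\to\bC^*$, with $\xi(\gamma_j)=\exp(\theta_j)$.

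The deformed cubic oscillators of \cite{B,BM} are parameterised by $\epsilon\in\bC^*$ and a point of
\[W=\big\{(a,b,q,p,r)\in\bC^5: p^2=Q_0(q),\ \Delta\neq0,\ p\neq0\big\}.\]
We always use $(a,b,q,r)$ as local co-ordinates on $W$, so that $p$ is a function of $(a,b,q)$. The two isomonodromy flows of \cite[Section 10.3]{B} are then the vector fields
\begin{equation}\label{flows}
\begin{aligned}
L_1&=\dd{b}+\Big(\frac{r}{2p^2}-\frac1\epsilon\Big)\dd{r},\\
L_2&=\dd{a}-q\dd{b}-\Big(\frac rp+\frac{2p}{\epsilon}\Big)\dd{q}-\frac{r^2Q_0'(q)}{2p^3}\dd{r}.
\end{aligned}
\end{equation}
Define a map $\Theta\colon W\to\bT$ over $M$ by
\begin{equation}\label{Theta}
\xi(\gamma)=\exp\bigg(-\int_\gamma\Big(\frac{Q_1(x)}{2y}+\frac{1}{2(x-q)}\Big)dx\bigg),\qquad Q_1(x)=\frac{p}{x-q}+r.
\end{equation}
The second term of the integrand makes all residues integral, so that $\xi$ is well-defined. It contributes nothing when $\gamma$ is the inverse image of a path joining two roots of $Q_0$.\footnote{The minus sign in \eqref{Theta} is that of \cite{BM}. It is omitted in \cite[Section 10.4]{B}, but is needed for the $\epsilon^{-1}$ term of \eqref{A} to have the stated sign.}

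\subsection{Statement of the theorem}

Let $J$ be a function on $\cT_M$ which is holomorphic near the zero-section $\theta=0$. Its third derivatives along the fibres define a symmetric tensor $C$ on $M$:
\[C\Big(\dd{z_i},\dd{z_j},\dd{z_k}\Big)=\frac{\partial^3J}{\partial\theta_i\,\partial\theta_j\,\partial\theta_k}\Big|_{\theta=0}.\]
Put $E=\sum_iz_i\,\partial/\partial z_i$. The \emph{Joyce form} is $g(X,Y)=C(E,X,Y)$. If it is non-degenerate, the \emph{diamond product} is defined by $g(X\diamond Y,Z)=C(X,Y,Z)$.

The A$_2$ Frobenius structure on $M$ has unit $\partial/\partial b$, and its product, metric and Euler field are
\[\dd{a}*\dd{a}=-\frac a3\dd{b},\qquad g_F=\frac13(da\otimes db+db\otimes da),\qquad E_F=\frac{2a}{3}\dd{a}+b\dd{b}.\]
Its \emph{twisted product} is defined by $E_F*(X\diamond_FY)=X*Y$. Compatibility, in the sense of \cite[Definition 7.5]{B}, means that $g$ and $\diamond$ are nonzero constant multiples of $g_F$ and $\diamond_F$.

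\begin{thm}[\cite{B,BM}]\label{main}
The map $\Theta$ is an open embedding, and the formula
\begin{equation}\label{rational}
\frac{\Theta^*(J)}{2\pi i}=-\frac{2ap^2+3p(3b-2aq)r+(6aq^2-9bq+4a^2)r^2-2apr^3}{4\Delta p}
\end{equation}
defines a meromorphic function $J$ on $\bT$ with the following properties.
\begin{itemize}
\item[(i)] The push-forwards of the flows \eqref{flows} span the same distribution as the vector fields
\begin{equation}\label{A}
\cA_i=\dd{z_i}+\frac1\epsilon\dd{\theta_i}+\frac{\partial^2J}{\partial\theta_i\partial\theta_1}\dd{\theta_2}-\frac{\partial^2J}{\partial\theta_i\partial\theta_2}\dd{\theta_1},\qquad i=1,2.
\end{equation}
\item[(ii)] The function $J$ has no poles on the locus $\theta=0$.
\item[(iii)] It defines a Joyce structure on $M$: it is odd in the $\theta_i$, homogeneous of degree $-1$ in the $z_i$, and satisfies
\begin{equation}\label{pde}
\frac{\partial^2J}{\partial\theta_1\partial z_2}-\frac{\partial^2J}{\partial\theta_2\partial z_1}=\frac{\partial^2J}{\partial\theta_1^2}\,\frac{\partial^2J}{\partial\theta_2^2}-\Big(\frac{\partial^2J}{\partial\theta_1\partial\theta_2}\Big)^2.
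\end{equation}
\item[(iv)] This structure is compatible with the A$_2$ Frobenius structure. More precisely,
\[g=\frac{2\pi i}{5}(da\otimes db+db\otimes da),\qquad X\diamond Y=\frac56\,X\diamond_FY.\]
\end{itemize}
\end{thm}

\subsection{A sum over roots}

Throughout, $e$ runs over the three roots of $Q_0$, and $c_e=Q_0'(e)$. In place of \eqref{rational} we work with the expression
\begin{equation}\label{sum}
J=\frac{\pi i}{6}\sum_e\frac{F_e}{c_e^2},\qquad F_e=r^3-\frac{3pr^2}{q-e}+3(q+e)r-p.
\end{equation}
The roots enter for a simple reason. Differentiating \eqref{Theta} under the integral sign produces poles at them, so the derivatives of the $\theta_i$ along the flows can be read off by partial fractions. We match the result with the Hessian of \eqref{sum}, which is computed one root at a time. The same expression for the Hessian is visibly regular at $\theta=0$. It exhibits $C$ as the sum of the residues of a rational one-form at the zeroes of $Q_0$. The remaining residues of this form lie at the zeroes of $Q_0'$ and give the twisted Frobenius product. Thus compatibility is an instance of the residue theorem.

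\subsection{Relation to previous work}

For the formula \eqref{rational} and the Joyce form, \cite{B} relies on the paper of Bridgeland and Masoero \cite{BM}. There the flows are first put in Hamiltonian form in a different co-ordinate system, using an auxiliary function $K$. A transformation rule for such functions then gives $J$ as the sum of $K$ and a cubic polynomial in the $\theta_i$, and this sum has to be identified with \eqref{rational} \cite[Theorem 4.1, Proposition 4.2, Theorem 4.3]{BM}. The behaviour at $\theta=0$ is a further calculation. The statement about the diamond product is deduced in \cite{B} from the general theory of the linear Joyce connection, together with Dubrovin's second structure connection and his computation of the odd periods \cite{D}. The proof below needs none of these steps.

Several of our ingredients are not new. Lemma \ref{unif}, and its proof by the $\sigma$-function, follow \cite[Section 3]{BM}. The variable $P$ of Section \ref{axioms} is also taken from \cite{BM}. Lemma \ref{reduce} is the classical reduction of elliptic integrals. The residue formulae for the Frobenius structure are standard, as is the device of moving residues from the critical points of a polynomial to its zeroes; compare \cite[Section 5]{D}. Our contribution is the decomposition \eqref{sum} and the direct argument built on the Hessian formula \eqref{B}. We have not found either formula elsewhere.

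The A$_2$ structure is described again in \cite[Section 9]{B2} and \cite[Section 5.2]{T}. Bridgeland and Del Monte \cite{BD} obtain analogues of \eqref{rational} for Painlev\'e II and III$_3$. Dunajski and Moy \cite{DM} construct the corresponding hyperk\"ahler metrics for polynomials of any odd degree. Moy \cite{M} constructs Joyce structures for a large class of rational potentials. Like us, he differentiates periods under the integral sign and computes with residues, although his main tool is the intersection pairing of the curve defined by the full $\epsilon$-dependent potential.

\subsection{Plan of the paper}

Section \ref{periods} fixes notation and proves two lemmas on periods. Section \ref{joyce} proves part (i) of Theorem \ref{main}, and Section \ref{linear} proves parts (ii)--(iv).

\section{Periods}\label{periods}

In this section we invert the map $\Theta$, and explain how to recognise a tangent vector to $M$ from its periods.

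\subsection{Weierstrass functions}

Let $\wp,\zeta,\sigma$ be the Weierstrass functions with invariants $g_2=-4a$ and $g_3=-4b$. They are meromorphic in $(u,a,b)$, and $(x,y)=(\wp(u),\tfrac12\wp'(u))$ identifies $\Sigma$ with $\bC/\Lambda$. Here $du=dx/2y$, and $\Lambda$ is spanned by the periods $\omega_i=\int_{\gamma_i}du$. We use the following facts from \cite[Chapter 20]{WW}. The function $\zeta=\sigma'/\sigma$ is odd, with $\zeta'=-\wp$ and $\zeta(u)=u^{-1}+O(u^3)$. There are constants $\eta_i$ such that
\[\zeta(u+\omega_i)=\zeta(u)+\eta_i,\qquad \sigma(u+\omega_i)=-\exp\big(\eta_i(u+\tfrac12\omega_i)\big)\,\sigma(u).\]
Finally, we have Legendre's relation and the addition formula:
\[\eta_1\omega_2-\eta_2\omega_1=2\pi i,\qquad \zeta(u+\alpha)-\zeta(u)-\zeta(\alpha)=\frac{\wp'(u)-\wp'(\alpha)}{2(\wp(u)-\wp(\alpha))}.\]

\subsection{Tangent vectors as polynomials}

We identify a tangent vector $X=X_a\,\partial/\partial a+X_b\,\partial/\partial b$ with the polynomial $X(x)=X_ax+X_b$, which is the derivative of $Q_0$ in the direction $X$. Thus $X'=X_a$. We write
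\[X\wedge Y=X'Y(x)-X(x)Y'=(da\wedge db)(X,Y),\]
noting that the middle expression does not depend on $x$. Differentiating the periods gives
\begin{equation}\label{dz}
dz_i(X)=\int_{\gamma_i}X(x)\,\frac{dx}{2y}=\omega_iX_b-\eta_iX_a.
\end{equation}
Hence $dz_1\wedge dz_2=-2\pi i\,da\wedge db$ by Legendre's relation.

Denote the horizontal and vertical lifts of $X$ to $\cT_M$ by $\cH_X=\sum_idz_i(X)\,\partial/\partial z_i$ and $m_X=\sum_idz_i(X)\,\partial/\partial\theta_i$. For a function $G$ on $\cT_M$ put
\[\Ham_G=\frac{\partial G}{\partial\theta_1}\dd{\theta_2}-\frac{\partial G}{\partial\theta_2}\dd{\theta_1}.\]
At each point, $\Ham_G=m_V$ holds precisely when $(dz_1\wedge dz_2)(V,Y)=-m_YG$ for all $Y$. Therefore
\begin{equation}\label{ham}
\Ham_G=m_V\iff 2\pi i\,(V\wedge Y)=m_YG\ \text{ for all }Y.
\end{equation}
From now on $X,Y,Z$ denote local vector fields on $M$, so they are constant along the fibres of $\cT_M$.

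\subsection{The inverse of $\Theta$}

Write a general tangent vector as $\alpha x+\beta$. Then $(\alpha,\beta)$ are linear co-ordinates on the fibres of $\cT_M$, and $\theta_i=\omega_i\beta-\eta_i\alpha$ by \eqref{dz}.

\begin{lemma}\label{unif}
The map $\Theta$ is an isomorphism onto the dense open subset of $\bT$ where $2\alpha\notin\Lambda$. Its inverse is
\begin{equation}\label{inverse}
q=\wp(\alpha),\qquad p=-\tfrac12\wp'(\alpha),\qquad r=\zeta(\alpha)-\beta.
\end{equation}
\end{lemma}

\begin{proof}
Every point of $W$ has the form \eqref{inverse} with $2\alpha\notin\Lambda$, and $(\alpha,\beta)$ is unique up to integer combinations of the vectors $(\omega_i,\eta_i)$. By Legendre's relation these vectors have $\theta$ co-ordinates $(0,2\pi i)$ and $(-2\pi i,0)$. So \eqref{inverse} is an isomorphism from the given subset of $\bT$ to $W$. By the addition formula, minus the integrand of \eqref{Theta} is
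\[-\Big(\frac{y+p}{x-q}+r\Big)du=\big(\zeta(u)-\zeta(u+\alpha)+\beta\big)\,du=d\log\frac{\exp(\beta u)\,\sigma(u)}{\sigma(u+\alpha)}.\]
Hence $\xi(\gamma_i)=\exp(\omega_i\beta-\eta_i\alpha)=\exp(\theta_i)$.
\end{proof}

We now regard $W$ as an open subset of $\bT$. By \eqref{inverse} the functions $q,p,r$ are meromorphic on $\bT$, and $m_X=X_a\,\partial/\partial\alpha+X_b\,\partial/\partial\beta$ takes the form
\begin{equation}\label{m}
m_X=-2pX'\dd{q}-X(q)\dd{r}.
\end{equation}

\subsection{Partial fractions}

For a polynomial $h$ of degree at most $2$ we have
\begin{equation}\label{pf}
\sum_e\frac{h(e)}{c_e(x-e)}=\frac{h(x)}{Q_0(x)},\qquad \sum_e\frac1{c_e}=0,\qquad \sum_e\frac{1}{c_e(x-e)^2}=\frac{Q_0'(x)}{Q_0(x)^2}.
\end{equation}
The last two identities come from the first with $h=1$, by expanding at infinity and by differentiating. The Taylor expansion $Q_0(x)=(x-e)^3+3e(x-e)^2+c_e(x-e)$ gives
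\begin{equation}\label{key}
2y\,\frac{d}{dx}\Big(\frac{y}{x-e}\Big)=\frac{Q_0'(x)}{x-e}-\frac{2Q_0(x)}{(x-e)^2}=(x-e)-\frac{c_e}{x-e}.
\end{equation}

\begin{lemma}\label{reduce}
Let $f(x)=\sum_ef_e/(x-e)$ with $f_e\in\bC$, and let $R$ be the tangent vector with $dz_i(R)=\int_{\gamma_i}f\,dx/2y$ for $i=1,2$. Then $R\wedge Y=\sum_ef_e\,Y(e)/c_e$.
\end{lemma}

\begin{proof}
By \eqref{key}, replacing $1/(x-e)$ with $(x-e)/c_e$ changes $f\,dx/2y$ by an exact form. So $R=\sum_ef_e\,(x-e)/c_e$ by \eqref{dz}. Now use $(x-e)\wedge Y=Y(e)$.
\end{proof}

\section{The Joyce function}\label{joyce}

In this section we show that the flows \eqref{flows} and the Hessian of the sum \eqref{sum} are both described by the symmetric bilinear form
\begin{equation}\label{B}
B(X,Y)=\sum_e\frac{Q_1(e)X(e)Y(e)}{2c_e^2}+\frac{r\,(XY)'(q)}{2p^2}-\frac{r^2Q_0'(q)\,X'Y'}{2p^3}.
\end{equation}
Here $XY$ denotes the product of the polynomials $X(x)$ and $Y(x)$.

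\subsection{Rewriting the flows}

\begin{prop}\label{flowprop}
We have $X(q)L_1+X'L_2=\cH_X+\epsilon^{-1}m_X+m_V$, where $V\wedge Y=B(X,Y)$ for all $Y$.
\end{prop}

\begin{proof}
Let $\widetilde X$ be the lift of $X$ to $W$ which annihilates $q$ and $r$. Comparing \eqref{flows} with \eqref{m} gives $X(q)L_1+X'L_2=\widetilde X+\epsilon^{-1}m_X+m_U$, where
\[U'=\frac{rX'}{2p^2},\qquad U(q)=-\frac{rX(q)}{2p^2}+\frac{r^2Q_0'(q)X'}{2p^3}.\]
Thus $U\wedge Y=U'Y(q)-U(q)Y'$ accounts for the last two terms of \eqref{B}.

Next, $\widetilde X=\cH_X+m_R$ with $dz_i(R)=\widetilde X\theta_i$. At fixed $x$ we have $\widetilde Xy=X(x)/2y$, and similarly $\widetilde Xp=X(q)/2p$. Differentiating \eqref{Theta} under the integral sign therefore gives
\[\widetilde X\theta_i=\int_{\gamma_i}f\,\frac{dx}{2y},\qquad f(x)=\frac{Q_1(x)X(x)}{2Q_0(x)}-\frac{X(q)}{2p(x-q)}.\]
The function $f$ vanishes at infinity, and its pole at $x=q$ cancels because $Q_0(q)=p^2$. So Lemma \ref{reduce} applies with $f_e=Q_1(e)X(e)/2c_e$, and shows that $R\wedge Y$ is the first term of \eqref{B}. Take $V=R+U$.
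\end{proof}

\subsection{The Hessian}

Define $J$ by \eqref{sum}. This expression is symmetric in the roots, so it is a meromorphic function on $\bT$.

\begin{prop}\label{hess}
We have $m_Xm_YJ=2\pi i\,B(X,Y)$.
\end{prop}

\begin{proof}
Fix a root $e$ and put $t=q-e$, so that $Q_1(e)=r-p/t$. Writing $X=X(e)+X'\cdot(x-e)$ in \eqref{m} gives $m_X=X(e)D_0+X'D_1$, where
\[D_0=-\dd{r},\qquad D_1=-2p\dd{q}-t\dd{r}.\]
The operators $D_0$ and $D_1$ commute, and they annihilate functions on $M$. At the point $(q,p)$, the identity \eqref{key} reads $2p\,\partial(p/t)/\partial q=t-c_e/t$. Using also $3t(q+e)=Q_0'(q)-c_e$, we find
\[2p\frac{\partial F_e}{\partial q}=-3r^2\Big(t-\frac{c_e}{t}\Big)+6pr-Q_0'(q),\qquad t\frac{\partial F_e}{\partial r}=3tr^2-6pr+Q_0'(q)-c_e.\]
Hence
\begin{equation}\label{first}
D_0F_e=-3\Big(r^2-\frac{2pr}{t}+q+e\Big),\qquad D_1F_e=c_e\Big(1-\frac{3r^2}{t}\Big).
\end{equation}
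Differentiating again gives $D_0^2F_e=6Q_1(e)$, $D_0D_1F_e=6c_er/t$ and $D_1^2F_e=6c_e(r-pr^2/t^2)$. Therefore
\[\frac{m_Xm_YF_e}{12c_e^2}=\frac{Q_1(e)X(e)Y(e)}{2c_e^2}+\frac{r\,(XY)'(e)}{2c_e(q-e)}+\frac{X'Y'}{2}\Big(\frac{r}{c_e}-\frac{pr^2}{c_e(q-e)^2}\Big).\]
Summing over $e$, and using the three identities \eqref{pf} at $x=q$, gives \eqref{B}.
\end{proof}

By \eqref{ham}, the two propositions together say that
\[X(q)L_1+X'L_2=\cH_X+\epsilon^{-1}m_X+\Ham_{m_XJ}.\]
For $X=\partial/\partial z_i$ the right-hand side is $\cA_i$. This proves Theorem \ref{main}(i) for the function \eqref{sum}.

\subsection{The rational formula}

To see that \eqref{sum} agrees with \eqref{rational}, put $h(x)=6ax^2-9bx+4a^2$. The B\'ezout identity $hQ_0'+(27b-18ax)Q_0=\Delta$ shows that $h(e)=\Delta/c_e$. So \eqref{pf} gives
\begin{equation}\label{moments}
\sum_e\frac{\Delta}{c_e^2(x-e)}=\frac{h(x)}{Q_0(x)}=\frac{6a}{x}-\frac{9b}{x^2}-\frac{2a^2}{x^3}+O(x^{-4}).
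\end{equation}
In particular $\Delta\sum_ee^k/c_e^2$ equals $6a$, $-9b$ and $-2a^2$ for $k=0,1,2$ respectively. It follows that
\[\Delta\sum_e\frac{F_e}{c_e^2}=6a(r^3+3qr-p)-27br-\frac{3r^2h(q)}{p}.\]
Dividing by $12\Delta$ gives \eqref{rational}.

\section{Linearization}\label{linear}

In this section we examine $J$ near the zero-section, and deduce the rest of Theorem \ref{main}.

\subsection{Regularity}\label{regular}

Write $O(\alpha^k)$ for $\alpha^k$ times a function which is holomorphic near the divisor $\alpha=0$ in $\cT_M$. By \eqref{inverse},
\[q=\alpha^{-2}+O(\alpha^2),\qquad p=\alpha^{-3}+O(\alpha),\qquad r=\alpha^{-1}-\beta+O(\alpha^3).\]
So the last two terms of \eqref{B} are $O(\alpha^3)$. Moreover $p/(q-e)=\alpha^{-1}+\alpha e+O(\alpha^3)$, and hence $Q_1(e)=-(\alpha e+\beta)+O(\alpha^3)$. Proposition \ref{hess} becomes
\begin{equation}\label{expansion}
m_Xm_YJ=-\pi i\sum_e\frac{X(e)Y(e)(\alpha e+\beta)}{c_e^2}+O(\alpha^3).
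\end{equation}
Near the divisor $\alpha=0$, the function $J$ can have poles only along the divisor itself. Such a pole would force one in $\partial^2J/\partial\alpha^2$, contrary to \eqref{expansion}. This proves Theorem \ref{main}(ii). Differentiating \eqref{expansion} once more gives
\begin{equation}\label{cubic}
C(X,Y,Z)=-\pi i\sum_e\frac{X(e)Y(e)Z(e)}{c_e^2}.
\end{equation}

\subsection{The axioms of a Joyce structure}\label{axioms}

By \eqref{inverse}, the involution $\theta\mapsto-\theta$ sends $(q,p,r)$ to $(q,-p,-r)$. Thus $J$ is odd. Now rescale $(x,y,a,b,q,p,r)$ with weights $(2,3,4,6,2,3,1)$. Then $z_i$, $\theta_i$ and $J$ have weights $5$, $0$ and $-5$. This proves the homogeneity of $J$, and also shows that
\begin{equation}\label{euler}
E=\frac{4a}{5}\dd{a}+\frac{6b}{5}\dd{b}=\frac65\,E_F.
\end{equation}

To prove \eqref{pde}, put $P=p+\epsilon r/2p$. The functions $a,q,P$ have independent differentials. From \eqref{flows} we see that $L_1$ annihilates all three, whereas $L_2$ acts by the Painlev\'e I system
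\[L_2a=1,\qquad L_2q=-2P/\epsilon,\qquad L_2P=-(3q^2+a)/\epsilon.\]
So $[L_1,L_2]$ also annihilates $a,q,P$, and is a multiple of $L_1$. The distribution spanned by $\cA_1$ and $\cA_2$ is therefore integrable. But $[\cA_1,\cA_2]=\Ham_N$, where $N$ is the right-hand side of \eqref{pde} minus the left-hand side. Since the distribution contains no nonzero vertical vectors, $N$ is independent of $\theta$. It is thus enough to check \eqref{pde} at $\theta=0$.

There the right-hand side vanishes, because $J$ is odd. For the left-hand side we use \eqref{first}. Since $p^2=t^3+3et^2+c_et$, its first formula can be written $D_0F_e=3(e+c_e/t-Q_1(e)^2)$. By Section \ref{regular}, at $\theta=0$ we have $Q_1(e)=1/t=0$ and $r^2/t=1$. So $D_0F_e=3e$ and $D_1F_e=-2c_e$ there, and \eqref{pf} and \eqref{moments} give
\[m_XJ\big|_{\theta=0}=\frac{\pi i}{2}\sum_e\frac{eX(e)}{c_e^2}=-\frac{\pi i}{2}\cdot\frac{2a^2X_a+9bX_b}{\Delta}=-\frac{\pi i}{12}\,(d\log\Delta)(X).\]
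(The appearance of $\log\Delta$ here is noted in \cite[Section 3.2]{BD}.) This one-form is closed, which says that the left-hand side of \eqref{pde} also vanishes at $\theta=0$. This proves Theorem \ref{main}(iii).

\subsection{Compatibility with the Frobenius structure}

In terms of polynomials, the product $*$ is multiplication modulo $Q_0'=3x^2+a$, and $E_F=Q_0-\tfrac13xQ_0'$. Hence $Q_0\cdot(X\diamond_FY)\equiv XY$ modulo $Q_0'$. The metric is
\[g_F(X,Y)=\sum_{Q_0'=0}\Res\frac{XY}{Q_0'}\,dx,\]
as one sees by expanding at infinity. Since $Q_0$ and $Q_0'$ have no common zero, we obtain
\[g_F(X\diamond_FY,Z)=\sum_{Q_0'=0}\Res\frac{XYZ}{Q_0Q_0'}\,dx=-\sum_e\frac{X(e)Y(e)Z(e)}{c_e^2}.\]
The second equality is the residue theorem, since $XYZ/(Q_0Q_0')=O(x^{-2})$ at infinity. Comparing with \eqref{cubic}, we conclude that
\[C(X,Y,Z)=\pi i\,g_F(X\diamond_FY,Z).\]
Now $E_F$ is the unit of $\diamond_F$. Setting $X=E$ and using \eqref{euler} therefore gives $g=\frac{6\pi i}{5}\,g_F$. The same identity then gives $X\diamond Y=\frac56\,X\diamond_FY$. This proves part (iv), and completes the proof of Theorem \ref{main}.\qed

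\begin{remark}
We also recover the fact \cite{B,BM} that $(a,b)$ are flat co-ordinates for the linear Joyce connection $\nabla^J$. Let $\nabla$ be the connection in which the $z_i$ are flat. By \eqref{ham}, the definition in \cite[Section 7.1]{B} reads $2\pi i\,(\nabla_XY-\nabla^J_XY)\wedge Z=C(X,Y,Z)$. Take $X,Y\in\{\partial/\partial a,\partial/\partial b\}$. Differentiating \eqref{dz} gives $dz_i(\nabla_XY)=\int_{\gamma_i}f\,dx/2y$ with $f=-XY/2Q_0$. Lemma \ref{reduce} and \eqref{cubic} then show that $2\pi i\,(\nabla_XY)\wedge Z=C(X,Y,Z)$. Hence $\nabla^J_XY=0$.
\end{remark}

\end{document}
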